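# On the Continuum of Consensus Thresholds for the Opinion Dynamics of Krause-Hegselmann

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Krause-Hegselmann model, agents on a graph repeatedly average those neighbouring opinions which lie within a confidence bound $\epsilon$ of their own. Fortunato conjectured that the threshold $\epsilon_c$ for complete consensus is $1/2$ if the average degree $d$ stays bounded, and about $0.2$ if $d$ diverges with the population $N$. We prove that there is instead a continuum of thresholds. For synchronous updating on the giant component of an Erdős-Rényi graph, with $d\to\infty$ and $d/\ln N\to c<5.2$, the threshold is exactly $\epsilon_c=\min(1/2,1/c)$. On every connected graph, consensus fails for $\epsilon>1/2$ with probability at most $25/[(\epsilon-1/2)\sqrt{d+1}]$. For the ordered sweeps used by Fortunato we give counterexamples to both halves of the conjecture.

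Keywords: Sociophysics, bounded confidence, random graphs.

&nbsp;

Models of opinion formation ask how agreement can emerge among people who start with independent views and talk only to their acquaintances. In the bounded confidence models of Deffuant et al. [1] and of Krause-Hegselmann (KH) [2], two acquaintances influence each other only if their views are already close. The basic question is how much tolerance is needed for everybody to agree in the end, and how this depends on the social network.

This paper concerns the KH model. Take a graph with $N$ vertices and average degree $d$, and a confidence bound $0<\epsilon\le1$. The initial opinions $\alpha_v=s_v(0)$ are independent and uniform in $[0,1]$. Two neighbours are *compatible*, and their edge is *active*, if their opinions differ by less than $\epsilon$. At each step every agent takes the average of its own opinion and those of its compatible neighbours. This is the original synchronous rule; ordered sweeps are treated at the end. We write $P_c$ for the probability of complete consensus, meaning that all opinions converge to one limit. The interval spanned by the opinions never grows. On a connected graph, consensus follows once its length is below $\epsilon$, because the dynamics is then given by a fixed irreducible aperiodic stochastic matrix.

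Following Fortunato [3], the threshold $\epsilon_c$ of a sequence of graphs is the infimum of those $b$ such that $\liminf P_c>0$ for all $\epsilon>b$. Whenever we determine $\epsilon_c$ exactly, we prove the stronger statement that $P_c\to1$ above it. On the basis of simulations, Fortunato conjectured that $\epsilon_c=1/2$ when $d$ stays bounded, and that $\epsilon_c$ equals the complete graph value $\epsilon_i\sim0.2$ when $d\to\infty$. He had earlier found the value $1/2$ for the model of Deffuant et al., where it is associated with extremists left behind by the majority [4].

Schawe, Fontaine and Hernández [5] carried out much larger simulations with the synchronous rule. They confirmed Fortunato's findings on complete consensus and estimated $\epsilon_i=0.1926(5)$, while observing that a dominant opinion can form at far smaller $\epsilon$ on sparse networks. For the complete graph, Wedin [6] gave a computer-assisted proof that $P_c\to1$ for $\epsilon\ge5/26\approx0.1923$. On general graphs, convergence times have been studied in [7, 8]. The closest result on $P_c$ is due to Lanchier and Li [9]. In a variant where each agent updates at a rate equal to its number of compatible neighbours, they proved $P_c\ge(4\epsilon-3)/(4\epsilon-2)$ for $\epsilon>3/4$ on every connected graph. To our knowledge, no threshold has been determined rigorously for the KH model on sparse random graphs.

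We consider four types of graphs:

- the complete graph, whose limiting dynamics serves as a reference;
- arbitrary connected graphs, for which $d\to\infty$ implies $\epsilon_c\le1/2$ (Theorem 1);
- Erdős-Rényi graphs, whose thresholds fill the whole interval $(5/26,1/2]$ (Theorem 2, our main result);
- graphs built on a complete bipartite core, which refute the conjecture for ordered sweeps (Theorem 3).

We first set up the tools that control long times. The difficulty is that the mean opinion is not conserved, so a few extremists might slowly drag the whole population. Two monotone quantities will exclude this.

Put $y_v=s_v-1/2$. Let $\Gamma(v)$ consist of $v$ and its neighbours, and let $n_v=|\Gamma(v)|$. At a given time, let $\mathcal A$ be the set of active edges and $k_v$ the number of opinions averaged by $v$. For an edge $e=uv$ put $\Delta_e=|y_u-y_v|$. Define

$$D=\sum_{e\in\mathcal A}\Delta_e^2,\qquad \mathcal E=\sum_e\min(\Delta_e^2,\epsilon^2),\qquad Y=\sum_v n_vy_v^2 .$$

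The energy $\mathcal E$ and its monotonicity are known [10, 7].

**Lemma 1.** *(a) If $\epsilon\ge1/2$, the following quantity never increases:*

$$\Lambda=\sum_v|y_v|+\sum_{uv\in\mathcal A}(|y_u|+|y_v|)+\epsilon\,\#\{e\notin\mathcal A\}+\mathcal E/\epsilon .$$

*(b) Suppose the edges can be oriented with all outdegrees at most $\kappa$, where $\kappa\ge1$. Then, for every $\epsilon$ and all times $t\ge T$,*

$$\sum_v y_v(t)^2+\sum_{\tau=T}^{t-1}D(\tau)\le15\,\kappa\,\epsilon^{-4}\,Y(T).$$

*Proof.* Primes denote values after one step. Put $h_v=y_v'-y_v$ and $Q=\sum_vk_vh_v^2$. From $k_vh_v=\sum_{u:\,uv\in\mathcal A}(y_u-y_v)$ we obtain

$$\sum_vk_vy_vh_v=-D,\qquad\sum_{uv\in\mathcal A}(y_u-y_v)(h_u-h_v)=-Q,\qquad Q\le2D,\tag{1}$$

the last by Cauchy-Schwarz. The second identity gives $\sum_{\mathcal A}\Delta_e'^2=D-2\sum_vh_v^2-\sum_{\mathcal A}(h_u+h_v)^2$. Hence

$$\mathcal E-\mathcal E'\ge2\sum_vh_v^2+\sum_{uv\in\mathcal A}(h_u+h_v)^2+\sum_{e\notin\mathcal A}(\epsilon^2-\Delta_e'^2)_+ .\tag{2}$$

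(a) The first two terms of $\Lambda$ add up to $\sum_vk_v|y_v|$. With $\mathcal A$ held fixed, this does not increase, by the triangle inequality. Now update $\mathcal A$. An edge that becomes inactive exchanges $|y_u'|+|y_v'|\ge\epsilon$ for $\epsilon$, which is no gain. For an edge that becomes active, note that $|y_u'+y_v'|+\Delta_e'=2\max(|y_u'|,|y_v'|)\le2\epsilon$. Therefore

$$|y_u'|+|y_v'|=\max(\Delta_e',|y_u'+y_v'|)\le2\epsilon-\Delta_e'\le\epsilon+(\epsilon^2-\Delta_e'^2)/\epsilon .$$

By (2), the decrease of $\mathcal E/\epsilon$ pays for these gains.

(b) For an edge oriented from $u$ to $v$ we have $h_u^2+h_v^2\le2(h_u+h_v)^2+3h_u^2$. So (2) gives

$$Q\le(1+3\kappa)\sum_vh_v^2+2\sum_{uv\in\mathcal A}(h_u+h_v)^2\le2\kappa(\mathcal E-\mathcal E').\tag{3}$$

We give each edge a weight that vanishes continuously at the confidence bound. Put $\chi_e=(1-\Delta_e^2/\epsilon^2)_+$ and $q_e=y_u^2+y_v^2\le1/2$, and let $\Phi=\sum_vy_v^2+\sum_e\chi_eq_e$. Then

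$$\Phi'-\Phi=\sum_vk_v(y_v'^2-y_v^2)+\sum_{e\in\mathcal A}\big[(\chi_e'-\chi_e)q_e'-(1-\chi_e)(q_e'-q_e)\big]+\sum_{e\notin\mathcal A}\chi_e'q_e' .$$

The first sum equals $-2D+Q$ by (1). The third is at most $(\mathcal E-\mathcal E')/(2\epsilon^2)$ by (2). In the second, put $r_e=|h_u|+|h_v|$. We have $\chi_e'-\chi_e\le2\Delta_er_e/\epsilon^2$, $|q_e'-q_e|\le r_e$ and $0\le1-\chi_e\le\Delta_e/\epsilon^2$. Each bracket is thus at most $2\Delta_er_e/\epsilon^2\le\Delta_e^2+r_e^2/\epsilon^4$, and the second sum is at most $D+2Q/\epsilon^4$. With (3),

$$\Phi'-\Phi\le-D+7\kappa\epsilon^{-4}(\mathcal E-\mathcal E').$$

Sum over time, and use $\sum_vy_v^2\le\Phi\le Y$ and $0\le\mathcal E\le2Y$. ∎

Our first case is the complete graph, whose limit is the continuum model of Blondel, Hendrickx and Tsitsiklis [11]. Let $X_0(\alpha)=\alpha$ on $[0,1]$. Let $\mu_t$ be the law of $X_t(\alpha)$ for uniform $\alpha$, and let $F_t(x)$ be the mean of $\mu_t$ conditioned on the window $(x-\epsilon,x+\epsilon)$. Set $X_{t+1}=F_t\circ X_t$ and $R_t=1/2-X_t(0)$.

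To compare this model with an arbitrary graph, fix $\theta>0$. Call $v$ *0-good* if the empirical distribution function of the $\alpha_u$, $u\in\Gamma(v)$, is everywhere within $\theta$ of the uniform one. Call $v$ *$(t+1)$-good* if it is $t$-good and so is a fraction at least $1-\theta$ of $\Gamma(v)$. Below, "whp" means with probability tending to $1$. Parts (a) and (b) of the next lemma adapt continuity arguments of [11, 6].

**Lemma 2.** *(a) $X_t$ is continuous and nondecreasing, and $X_t(1-\alpha)=1-X_t(\alpha)$. The only possible atom of $\mu_t$ is $1/2$, and it can occur only if $R_t<\epsilon$.*

*(b) For every $t$ and $\delta>0$, if $\theta$ is small enough, then every $t$-good vertex of every graph satisfies $|s_v(t)-X_t(\alpha_v)|\le\delta$.*

*(c) If $\epsilon<1/2$, then $X_3(0)>\epsilon$. Moreover, for all small $\delta>0$, we have $X_t(\alpha)\ge\epsilon+2\delta$ for all $t$ and all $\alpha\ge\epsilon+2\delta$.*

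*(d) If $\epsilon\ge5/26$, then $X_{T_0}\equiv1/2$ for some $T_0$.*

*Proof.* (a) Use induction on $t$. The support of $\mu_t$ is an interval. A window centred in it has positive mass and no atom at its ends. So $F_t$ is continuous there, and it is nondecreasing and symmetric. Suppose $F_t(x)=F_t(x')$ for points of the support with $0<x'-x<\epsilon$. Then moving the window from $x$ to $x'$ neither loses nor gains mass, so both windows carry all the mass. This forces $R_t<\epsilon$ and $F_t(x)=1/2$. Since $R_{t+1}\le R_t$, the claim follows.

(b) Use induction again, and suppose the claim fails at time $t+1$. Take counterexamples with $\theta\to0$ and, passing to a subsequence, $\alpha_v\to\alpha$. By the claim at time $t$, the empirical law of the opinions in $\Gamma(v)$ tends weakly to $\mu_t$, and $s_v(t)\to X_t(\alpha)$. The limiting window has positive mass and no atom at its ends. Hence $s_v(t+1)\to X_{t+1}(\alpha)$, a contradiction.

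(c) Rescale so that the confidence bound is $1$ and the labels $\alpha$ carry Lebesgue measure on $[0,L]$, where $L=1/\epsilon>2$. Then $X_1(\alpha)=(1+\alpha)/2$ on $[0,1]$ and $X_1(\alpha)=\alpha$ on $[1,L-1]$. So $\mu_1$ has density $2$ on $[1/2,1]$ and on $[L-1,L-1/2]$, and density $1$ in between.

Let $x\in[1/2,1]$. If $x>L-3/2$, the window covers the support and $F_1(x)=L/2>1$. Otherwise, for any $b\le L-1$,

$$\int_{x-1}^{x+1}(z-b)\,d\mu_1(z)\ge\frac34-b+\int_1^{x+1}(z-b)\,dz .$$

Taking $(x,b)=(1/2,11/12)$, $(3/4,1)$ and $(1,9/8)$, we find

$$X_2(0)\ge11/12,\qquad X_2(1/2)>1,\qquad X_2(1)\ge9/8\ \text{ if }L\ge5/2 .$$

If the window at $X_2(0)$ carries all of $\mu_2$, then $X_3(0)=L/2>1$. Otherwise $L>17/6$. In that case $X_2(17/12)<23/12$, because the integral of $z-23/12$ against $\mu_1$ over $(5/12,29/12)$ is at most $-7/6+1/4$. So at time $2$ the labels in $[1,17/12]$ lie in the window at $X_2(0)$. They contribute at least $\frac5{12}\cdot\frac18=\frac5{96}$ to the integral of $z-1$ against $\mu_2$ over that window. Only labels below $1/2$ can contribute negatively, by at most $\frac12\cdot\frac1{12}=\frac4{96}$ in total. Thus $X_3(0)>1$.

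For $\alpha\ge1$ we now have $X_t(\alpha)\ge\min(\alpha,L/2)$ for $t\le1$, $X_2(\alpha)\ge X_2(1/2)>1$, and $X_t(\alpha)\ge X_3(0)>1$ for $t\ge3$. This proves (c).

(d) For $\epsilon\ge1/4$ we have $R_3<\epsilon$. This follows from (c) if $\epsilon<1/2$, and from $R_1=(1-\epsilon)/2$ otherwise. A set of labels near $1/2$, of measure $m>0$, then sees the whole population, moves to $1/2$ and stays there. Hence $R_{t+1}\le(1-m)R_t$ for $t\ge4$. Once $R_t<\epsilon/2$, we get $X_{t+1}\equiv1/2$.

For $5/26\le\epsilon<1/4$ we use Wedin's result [6, Corollary 1.3]: if $1/\epsilon\le5.2$, there is a fixed time at which all opinions on the complete graph are equal whp. (He also allows a difference of exactly $\epsilon$, an event of probability zero.) On the complete graph all vertices are $t$-good whp, so (a) and (b) give the claim. ∎

This is our only use of [6]. For $\epsilon\ge1/4$, nothing in this paper relies on computer assistance.

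We turn to arbitrary graphs, with no assumption of regularity or expansion.

**Theorem 1.** *Let $\epsilon>1/2$. On every connected graph with average degree $d$,*

$$P_c\ge1-\frac{25}{(\epsilon-1/2)\sqrt{d+1}} .$$

*Moreover, $P_c\to1$ as $N\to\infty$ along any sequence of connected graphs with maximum degree $o(N^{1/6})$ and $(\epsilon-1/2)\sqrt{d+1}\ge26$.*

The second statement applies at bounded degree, for instance to periodic lattices with a large fixed interaction range.

*Proof.* Put $a=\epsilon-1/2$ and $Z=\sum_vn_v|y_v|$. As in [9], we use the fact that an agent with $|y_v|<a$ is compatible with all its neighbours. By Lemma 1(b), $D(t)\to0$. Suppose that, for some $\eta>0$, there are arbitrarily late times with $\min_v|y_v|<a-\eta$. Choose one at which all active edges have $\Delta_e<\eta/N$. Moving along paths from the minimizing vertex, we find $|y_u|<a$ for every $u$. As $2a\le\epsilon$, consensus follows.

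So if consensus fails, then $\liminf_t\min_v|y_v(t)|\ge a$, and therefore $\lim_t\Lambda(t)\ge aN(d+1)$. Also $\Lambda\le2Z$ at all times, since $\mathcal E/\epsilon\le\sum_e\Delta_e\le Z$ and inactive edges have $\epsilon\le|y_u|+|y_v|$. By Lemma 1(a), failure of consensus implies

$$Z(2)\ge aN(d+1)/2.\tag{4}$$

It remains to estimate two steps. Write $y_v(1)=g_v+\xi_v$, where $g_v=X_1(\alpha_v)-1/2$. The $g_v$ are independent and centred. They satisfy $|g_v|\le1/4-\beta_v/2$, where $\beta_v=\min(\alpha_v,1-\alpha_v)$. Given $\alpha_v$, the number $k_v-1$ at time $0$ is binomial with success probability at least $1/2$. Given also $k_v$, the compatible opinions are independent with mean $X_1(\alpha_v)$. Hence

$$\mathbb E[\xi_v^2\mid\alpha_v]\le\mathbb E\Big[\frac1{4k_v}\,\Big|\,\alpha_v\Big]\le\frac1{2n_v},$$

and Chebyshev's inequality gives

$$\mathbb P(|y_v(1)|\ge1/4)\le2\int_0^\infty\min\Big(1,\frac2{n_v\beta^2}\Big)d\beta=\frac{4\sqrt2}{\sqrt{n_v}} .$$

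Let $i_v$ be the number of inactive edges at $v$ at time $1$. Each such edge has an endpoint with $|y|\ge1/4$, so $\mathbb E\sum_vi_v\le8\sqrt2\sum_v\sqrt{n_v}$. The update rule gives $n_v|y_v(2)|\le|\sum_{u\in\Gamma(v)}(g_u+\xi_u)|+i_v$. Summing over $v$,

$$\mathbb EZ(2)\le\Big(\frac14+\frac1{\sqrt2}+8\sqrt2\Big)\sum_v\sqrt{n_v}\le12.5\,N\sqrt{d+1}.$$

Markov's inequality and (4) prove the first statement. Terms of $Z(2)$ at graph distance greater than $4$ are independent. So in the second statement $\operatorname{Var}Z(2)\le N\max_vn_v^6=o(N^2)$, while (4) requires a deviation from the mean of at least $N/2$. Chebyshev's inequality completes the proof. ∎

We now come to the Erdős-Rényi graph, in which each pair of vertices is joined independently with probability $p=d/N$. This is the family on which the conjecture was tested in [3]. Here $P_c$ refers to the largest component and includes the randomness of the graph. If $d\to\infty$, that component has $N-o(N)$ vertices whp. If $d/\ln N\to c>1$, it is whp the whole graph.

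**Theorem 2.** *Let $d\to\infty$ and $d/\ln N\to c\in[0,\infty]$. For every fixed $\epsilon\ge5/26$:*

- *$P_c\to1$ if $\epsilon>\min(1/2,1/c)$;*
- *$P_c\to0$ if $\epsilon<\min(1/2,1/c)$.*

*In particular, $\epsilon_c=\min(1/2,1/c)$ for $0\le c<5.2$, and $\epsilon_c\le5/26$ for $c\ge5.2$.*

The formula has a simple origin. An agent with opinion near $0$ has no compatible neighbour at the start with probability about $e^{-\epsilon d}\approx N^{-c\epsilon}$, so such agents exist when $c\epsilon<1$. We must show that there is no other obstacle to consensus, and that some agent really is left out forever. Below, $\gamma$ denotes positive constants independent of $N$.

*Proof that $P_c\to1$.* For $\epsilon>1/2$, apply Theorem 1 to the largest component, whose average degree diverges. So let $\epsilon\le1/2$ and $c\epsilon>1$.

Take $T_0$ from Lemma 2(d). We always have $|X_{t+1}-X_t|<\epsilon$. By continuity there is thus $\eta>0$ with $|X_{t+1}-X_t|\le\epsilon-5\eta$ for all $t<T_0$. Fix $\theta$ so that Lemma 2(b) holds with error $\eta/2$ up to time $T_0$. For suitable constants $\rho>0$ and $K$, whp every vertex has:

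1. degree at most $10d$;
2. at least $\rho d$ neighbours starting in $[0,\epsilon)$, and at least $\rho d$ starting in $(1-\epsilon,1]$;
3. fewer than $K$ neighbours that are not 0-good.

The first two properties follow from Chernoff and union bounds. For the second, the failure probability at one vertex is at most $2e^{-\epsilon'd}$, where $\epsilon'$ is as close to $\epsilon$ as we wish if $\rho$ is small. We arrange that $c\epsilon'>1$.

For the third, condition on initial opinions whose empirical distribution is within $\theta/4$ of uniform. Fix distinct vertices $v,u_1,\dots,u_K$. If $u_i$ is not 0-good, then its neighbours outside this list either number less than $d/2$ or have a distribution more than $\theta/2$ from uniform. By Chernoff bounds on a finite grid of intervals, this has probability at most $e^{-\gamma d}$, with $\gamma$ independent of $K$. These $K$ events are independent of each other and of the edges $vu_i$. The union bound is $N(de^{-\gamma d})^K$, which tends to $0$ for large $K$.

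Assume these three properties, with $N$ large. By induction, every 0-good vertex is $t$-good for all $t$; we call such vertices good. Up to time $T_0$, a good agent moves by at most $\epsilon-4\eta$ per step. We claim that for $1\le t\le T_0$ there is a constant $\rho_t>0$ such that *every* $v$ has at least $\rho_td$ good neighbours $u$ with

$$s_u(t)\le s_v(t)+\epsilon-3\eta.\tag{5}$$

To prove this at time $t+1$, we only need $\rho_td$ good neighbours with $s_u(t)<s_v(t)+\epsilon$. At $t=0$ these are supplied by properties 2 and 3.

If at least half of them are incompatible with $v$, those satisfy $s_u(t)\le s_v(t)-\epsilon\le s_v(t+1)$. Otherwise $v$ averages at least $\rho_td/2$ numbers in $[0,1]$. By Markov's inequality, a fraction at least $\eta/2$ of these numbers are at most $s_v(t+1)+\eta$, and all but $K$ of them belong to good neighbours. In both cases at least $\rho_{t+1}d$ good neighbours satisfy $s_u(t)\le s_v(t+1)+\eta$, where $\rho_{t+1}=\rho_t\eta/5$. The bound on their movement gives (5) at time $t+1$.

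At time $T_0$, good agents have $|y_u|\le\eta/2$. By (5) and its mirror image, every agent has $|y_v|\le\epsilon-2\eta$, and so is compatible with all its good neighbours. Hence $|y_v(T_0+1)|\le\eta/2+O(1/d)$ for all $v$. As $\eta<\epsilon$, consensus follows. ∎

*Proof that $P_c\to0$.* Now $\epsilon<1/2$ and $c\epsilon<1$, so $d=O(\ln N)$. Fix $\delta>0$ as in Lemma 2(c), with $\epsilon+3\delta<1/2$ and $c(\epsilon+3\delta)<1$. We run the dynamics on the whole graph.

*Step 1: there is a fixed time $T$ with $\mathbb EY(T)=O(Nd^{-5})$.* Take $T_0$ from Lemma 2(d), and choose $\theta$ so that $T_0$-good agents have $|y(T_0)|<\epsilon/2$. Put $j=4T_0+12$ and $T=T_0+j$. Call $v$ *regular* if its ball of radius $j+2T_0$ induces a tree and all vertices of the ball have degree in $[d/2,2d]$. Call $v$ *clean* if, in addition, all these vertices are 0-good. Counting paths of bounded length from $v$ to a short cycle or to an offending vertex gives

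$$\mathbb P(v\text{ is not clean})\le d^{O(1)}(N^{-1}+e^{-\gamma d})=O(d^{-12}).\tag{6}$$

By Cauchy-Schwarz, vertices that are not clean contribute $O(Nd^{-5})$ to $\mathbb EY(T)$.

Let $\Pi$ be the stochastic matrix whose row $u$ is uniform on $\Gamma(u)$. If $v$ is clean, all agents within distance $j$ of $v$ have $|y(T_0)|<\epsilon/2$. By induction on $i$, at time $T_0+i$ those within distance $j-i$ obey the same bound and have just averaged over all their neighbours. Thus

$$y_v(T)=\sum_w\Pi^j(v,w)\,y_w(T_0).\tag{7}$$

Condition on a graph in which $v$ is regular. In a walk of $j$ steps from $v$ to $w$, each step stays put, moves towards $w$, or moves away from $w$. At most $j/2$ steps move away. Hence $\Pi^j(v,w)\le3^j(2d)^{j/2}(2/d)^j=O(d^{-j/2})$. The variables $y_w(T_0)$ are centred, by the symmetry $s\mapsto1-s$, and are independent at distance greater than $2T_0$. So the right side of (7) has second moment $O(d^{2T_0-j/2})=O(d^{-6})$. Clean vertices therefore also contribute $O(Nd^{-5})$.

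*Step 2: bounds valid at all later times.* For the values of $m$ and $\ell$ below, the probability that some $m$ vertices span at least $\ell m$ edges is at most

$$\Big[\frac{eN}m\Big(\frac{emd}{2\ell N}\Big)^{\ell}\Big]^m .$$

For $\ell=2d$ and $m\le N$, the bracket is at most $e(e/4)^{2d}$. For $\ell=2$ and $m\le N/d^3$, it is $O(1/d)$. In both cases the sum over $m$ tends to $0$. By repeatedly removing a vertex of least degree, we see that whp the graph has an orientation with outdegrees at most $4d$. Likewise, every subgraph on at most $N/d^3$ vertices has one with outdegrees at most $4$.

Step 1, Markov's inequality and Lemma 1(b) with $\kappa=4d$ now show that whp

$$\mathcal E(T)+\sup_{t\ge T}\sum_vy_v(t)^2+\sum_{t\ge T}D(t)=o(N/d^3).\tag{8}$$

*Step 3: almost all agents stay near $1/2$ forever.* By (8), few agents are far from $1/2$ at any one time. We need to bound their union over all times.

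At most $\mathcal E(T)/\epsilon^2$ edges are inactive at time $T$. An active edge can become inactive only if $\epsilon^2\le3(\Delta_e^2+h_u^2+h_v^2)$. By (1), at most $9D(t)/\epsilon^2$ edges do so at step $t$. Let $W_0$ consist of the endpoints of edges that are inactive at some time $t\ge T$, together with the vertices of degree below $d/2$. By (6) and (8), $|W_0|=o(N/d^3)$ whp.

Enlarge $W_0$ by repeatedly adding a vertex with at least five neighbours in the current set. The process stops with at most $2|W_0|$ vertices. Otherwise some $2|W_0|$ vertices would span at least $5|W_0|$ edges, contrary to Step 2. Let $H$ be the complement of the final set. Every vertex of $H$ has at least $d/2-4$ neighbours in $H$, and the edges inside $H$ are active at all times $t\ge T$.

Fix $t\ge T$ and put $f_v=(|y_v(t)|-\delta)_+$ for $v\in H$. By (8), the support $S$ of $f$ has at most $N/d^3$ vertices. Orient the edges inside $S$ with outdegrees at most $4$, and orient the edges between $H\setminus S$ and $S$ towards $S$. An edge from $u$ to $v$ has $\Delta_e^2\ge(f_u-f_v)^2\ge f_v^2/2-f_u^2$. Summing over these edges,

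$$D(t)\ge(d/4-8)\sum_{v\in H}f_v^2 .$$

Now sum over $t\ge T$ and use (8). It follows that only $o(N)$ agents have $|y_v(t)|\ge2\delta$ at some time $t\ge T$.

For earlier times, apply Lemma 2(b) and (6) with a smaller $\theta$. Whp all but $o(N)$ agents stay within $\delta$ of $X_t(\alpha_v)$ up to time $T$. Let $U$ be the set of agents in the largest component with $s_v(t)\ge\epsilon+\delta$ for *all* $t\ge0$. By Lemma 2(c), whp

$$|U|\ge(1-\epsilon-3\delta)N>N/2.\tag{9}$$

*Step 4: adding one extremist.* Let $\mathcal C$ be the event that (9) holds and the largest component reaches consensus. It suffices to show that $\mathbb P(\mathcal C)\to0$.

Consider the model with $N+1$ agents and the same $p$. For each agent $w$, let $\mathcal B_w$ be the event that:

- the system with $w$ deleted satisfies $\mathcal C$;
- $\alpha_w<\delta$;
- $w$ has at least one neighbour, and all its neighbours lie in the set $U$ of that system.

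On $\mathcal B_w$, induction on time shows that $w$ never has a compatible neighbour, and that the others evolve as if $w$ were absent. So $w$ is the only agent of the largest component whose limiting opinion is below $\delta$. The events $\mathcal B_w$ are therefore disjoint. The opinion and the edges of $w$ are independent of the remaining system, so

$$1\ge\sum_w\mathbb P(\mathcal B_w)\ge(N+1)\,\mathbb P(\mathcal C)\,\delta\,(1-p)^{(\epsilon+3\delta)N}\big(1-(1-p)^{N/2}\big)=\mathbb P(\mathcal C)\,N^{1-c(\epsilon+3\delta)+o(1)} .$$

The exponent has a positive limit, so $\mathbb P(\mathcal C)\to0$. ∎

Thus a diverging degree does not lower the threshold from $1/2$ until $d$ passes $2\ln N$, and from there the threshold falls continuously. This suggests why a jump was reported in [3]. The three random graphs with $p=0.002$ studied there have $d/\ln N\approx0.3$, $2.2$ and $9.2$, so they skip nearly all of the interval $2<c<5.2$.

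Finally we address the updating order. The simulations of [3] use ordered sweeps. The agents are updated one at a time in a fixed order, and each takes the average of its compatible neighbours, or keeps its opinion if it has none. The conjecture fails for this rule as well.

**Theorem 3.** *Consider ordered sweeps.*

*(a) For every $b\in(4/9,1/2]$ there are connected graphs with diverging minimum degree, and updating orders, such that $P_c\to0$ for $4/9<\epsilon<b$ and $P_c\to1$ for $\epsilon>b$. Thus $\epsilon_c=b$.*

*(b) There is a fixed $m$ such that, on every complete bipartite graph $K_{m,n}$ with $n\ge m$ and the side of size $m$ updated first, $P_c\ge0.99$ for all $\epsilon\ge0.45$. Thus $\epsilon_c\le0.45$, although $d<2m$.*

*Proof.* Consider complete bipartite graphs with sides $A$ and $B$, updated in this order. Suppose that the empirical law of the initial opinions on each side tends to the uniform law, and that $\epsilon>4/9$. We allow each agent of $A$ one extra neighbour of arbitrary opinion, which changes its averages by $o(1)$.

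As in Lemma 2(b), after the first sweep the opinions are $X_1(\alpha_v)+o(1)$ on $A$ and $F_1(\alpha_v)+o(1)$ on $B$, uniformly in $v$. Up to $o(1)$, all of them lie in $I=[\epsilon/2,1-\epsilon/2]$, whose length is below $\epsilon$ if $\epsilon>1/2$. If $\epsilon\le1/2$, then $F_1(0)=3\epsilon/4$. Opinions on opposite sides then differ by at most $1-5\epsilon/4+o(1)<\epsilon$. In both cases, the second sweep takes all of $A$, and then all of $B$, to $1/2+o(1)$. The argument is unchanged if $\epsilon$ varies and tends to a limit above $4/9$.

(b) Without extra neighbours, this second sweep ends in exact consensus. If no $m$ worked, we could choose $m\to\infty$, $n\ge m$ and a convergent sequence of values $\epsilon\ge0.45$ with $P_c<0.99$. This contradicts the above and the Glivenko-Cantelli theorem.

(a) Let $k\to\infty$, $M=\lfloor(1-b)^{-k}\rfloor$ and $|A|=|B|=kM$. Split $A$ into $M$ groups of size $k$, and join each group to a new agent of its own, called a satellite. Update the satellites first, then $A$, then $B$.

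After two sweeps, the opinions on $A\cup B$ span an interval $J$ within $o(1)$ of $1/2$. In every later sweep, each satellite either moves into $J$ or is incompatible with all its neighbours, in which case it does not affect them. So the opinions on $A\cup B$ remain in $J$ forever.

If $\epsilon<b$, choose $\delta>0$ with $\epsilon+2\delta<b$. Since $M\delta(1-\epsilon-2\delta)^k\to\infty$ and the groups are disjoint, whp some satellite starts below $\delta$ while all its neighbours start above $\epsilon+2\delta$. These neighbours always stay above $\epsilon+\delta$. The satellite never moves, and consensus fails.

If $b<\epsilon\le1/2$, choose $\delta>0$ with $\epsilon-\delta>b$. Since $M(1-\epsilon+\delta)^k\to0$, whp every satellite has a neighbour starting below $\epsilon-\delta$ and one starting above $1-\epsilon+\delta$. After one sweep the former lies in $[\epsilon/2,\epsilon-\delta/2]$, up to $o(1)$. It is therefore compatible with the satellite if the satellite lies below $I$, and the same holds symmetrically above $I$. So after the second sweep all satellites lie in $I$, up to $o(1)$. As $(1-\epsilon)/2<\epsilon$, they all enter $J$ in the third sweep. If $\epsilon>1/2$, they do so automatically. From then on all edges are active, and each sweep contracts the range of opinions on $A\cup B$ by a factor of at least $|B|+1$. Consensus follows. ∎

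In summary, the KH model has a continuum of consensus thresholds under both updating rules. For the synchronous rule, a diverging average degree always guarantees $\epsilon_c\le1/2$, and this bound is attained. On Erdős-Rényi graphs the relevant parameter is $c=\lim d/\ln N$, and the law $\epsilon_c=\min(1/2,1/c)$ holds down to $5/26$, which agrees within errors with the numerical threshold of the complete graph. Our results do not describe $P_c$ for $\epsilon<5/26$. They also leave open the exact threshold at fixed degree, for instance on the square lattice, and the threshold curve of Erdős-Rényi graphs under ordered sweeps.
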